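\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\def\pa{\partial}
\def\les{\lesssim}
\def\ga{\gamma}
\def\ka{\kappa}
\def\si{\sigma}
\def\ep{\epsilon}
\def\la{\lambda}
\def\R{\mathbb{R}}
\def\Lb{\underline{L}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\fd{\mathfrak{d}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\sr{\mathsf{r}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Long range asymptotics for the Chern-Simons-Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study arbitrarily large solutions of the Chern-Simons-Higgs equations with a defocusing power in the long range $1<p\leq 3$, where linear waves no longer describe the dynamics. We show that the whole magnetic flux falls behind the light cone, by a distance of about $t^{\frac{3-p}{2}}$ for $p<3$ and about $\log t$ for $p=3$. When the total flux is nonzero we find the exact decay rate of a weighted potential energy, including its logarithmic factor. For $p<3$ we prove an asymptotic formula in the region carrying the flux: the amplitude of the field converges strongly to an explicit universal profile times a function of the angle, and this function is nonzero whenever the total flux is. No symmetry or compact support is assumed. The results also hold for the complex defocusing wave equation in the plane.
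\end{abstract}

\section{Introduction}
On Minkowski space $\R^{1+2}$, with signature $(-,+,+)$, a real 1-form $A$ defines the covariant derivative $D_\mu=\pa_\mu+iA_\mu$ and the curvature $F=dA$. We consider the Chern-Simons-Higgs equations for $A$ and a complex scalar field $\phi$,
\begin{equation}\label{eq:CSH}
\begin{cases}
D^\mu D_\mu\phi=|\phi|^{p-1}\phi,\\
F_{\mu\nu}=\varepsilon_{\mu\nu\alpha}J^\alpha,\quad J_\alpha=\Im(\phi\,\overline{D_\alpha\phi}),\\
(\phi,D_0\phi)|_{t=0}=(\phi_0,\phi_1),
\end{cases}
\end{equation}
with $\varepsilon_{012}=1$ and $p>1$. The second equation identifies the magnetic field $F_{12}$ with the charge density $J^0$. In particular the total flux
\[
Q=\int_{\R^2}F_{12}(t,x)\,dx=-\int_{\R^2}\Im(\phi_0\overline{\phi_1})\,dx
\]
is conserved.

Systems of this type go back to Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. For global existence see Chae-Choe \cite{CC} and Selberg-Tesfahun \cite{ST}. Chae-Oh \cite{CO} obtained decay for small solutions of the massive model.

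The long time theory for large data grew out of that for the defocusing wave equation, which corresponds to $A=0$. Glassey-Pecher \cite{GP} and Ginibre-Velo \cite{GV} used the conformal energy to treat large powers. Wei-Yang \cite{WY2} introduced multipliers adapted to null hyperplanes. They proved that the potential energy decays like $t^{-\frac{p-1}{2}}$ for all $1<p\le5$, that the solution decays like $t^{-\frac12}$ for $p>\frac{11}{3}$, and that it scatters in the energy space for $p>2\sqrt5-1$. In \cite{WY} they extended the potential energy decay to \eqref{eq:CSH}. They also obtained the pointwise bound $t^{-\frac{p-1}{8}}\sqrt{\log t}$ for $p\le4$ and, for compactly supported data, the rate $t^{-\frac12}$ for $p>4$.

Small powers are singled out in \cite{WY} as the case in which the dynamics is least understood. Along a light ray a linear wave has $|\phi|^{p-1}\approx t^{-\frac{p-1}{2}}$, which is not integrable when $p\le3$. In this long range the results above are upper bounds only, and they do not say what replaces linear behavior. The same is true of the one dimensional results of Lindblad-Tao \cite{LT} and Wei-Yang \cite{WY1}. In this paper we give an answer in the part of spacetime which carries the magnetic flux.

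To state the results, let $(r,\theta)$ be polar coordinates, $L=\pa_t+\pa_r$ and $\Lb=\pa_t-\pa_r$. We assume that the conformal energy
\[
\mathcal{E}=\int_{\R^2}(1+|x|)^2\big(|D_1\phi_0|^2+|D_2\phi_0|^2+|\phi_1|^2+|\phi_0|^{p+1}\big)dx
\]
is finite. As in \cite{WY} we work with global solutions whose second covariant derivatives are square integrable. This regularity only serves to justify local identities, and no constant depends on it. Define
\[
\la(t)=\begin{cases}\frac{2}{3-p}\,t^{\frac{3-p}{2}},&1<p<3,\\ \log t,&p=3,\end{cases}
\qquad I_T=\{t:\ T\le\la(t)\le 2T\}.
\]
Our first result is a two-sided estimate for the potential energy.

\begin{thm}\label{thm:decay}
Let $1<p\le3$. There is a constant $C$, depending only on $p$ and $\mathcal E$, such that for all large $T$
\[
\int_{I_T}\int_{\R^2}\frac{|\phi|^{p+1}}{(1+|t-r|)^{\frac{2}{p+3}}}\,dxdt\le C\,T^{\frac{2}{p+3}}(\log T)^{-\frac{p-1}{2(p+3)}}.
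\]
If $Q\ne0$, the reverse inequality also holds for all large $T$, with a positive constant depending on $p$, $\mathcal E$ and $Q$.
\end{thm}

\begin{Remark}
For a nonzero linear wave with smooth compactly supported data, the left hand side is at least of order $T$. The condition $Q\neq0$ holds on an open dense set of data.
\end{Remark}

The second result locates the flux. For large $t$ and $r<t$ put
\[
\xi(t,x)=\frac{\log(t-r)-\log\la(t)}{\sqrt{2(p-1)\log\la(t)}},
\]
and let $\xi=-\infty$ for $r\ge t$.

\begin{thm}\label{thm:flux}
Let $1<p\le3$. For every interval $\mathcal I\subset[-\infty,\infty)$,
\[
\limsup_{T\to\infty}\frac1T\int_{I_T}\int_{\{\xi\in\mathcal I\}}|F_{12}|\,dx\,d\la(t)\le C\Big(\int_{\mathcal I}e^{-\xi^2/2}d\xi\Big)^{\frac{p-1}{2(p+1)}},
\]
where $C$ depends only on $p$ and $\mathcal E$.
\end{thm}

\begin{Remark}
Thus all the flux ends up in the layer $\log(t-r)=\log\la(t)+O(\sqrt{\log\la(t)})$, and none of it concentrates in a thinner one. The range of $p$ is optimal. For $3<p<5$ the proof of \eqref{eq:flux:far} below bounds the flux in $\{t-r\ge U\}$ by $CU^{-\frac1{p+1}}$, uniformly in time.
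\end{Remark}

Our main result describes the solution in this layer. Let $n$ be the future unit timelike vector field parallel to $(3-p)(t-r)\Lb+2(t+r)L$, and let $D^\perp\phi$ be the part of $D\phi$ orthogonal to $n$. Define the profile
\[
\Phi(t,x)=t^{-\frac12}\left(\frac{e^{-\xi^2}}{(t-r)\,\la(t)\log\la(t)}\right)^{\frac1{p+3}}.
\]

\begin{thm}\label{thm:profile}
Let $1<p<3$. There is a nonnegative function $a\in L^{p+1}(\mathbb S^1)$ such that, in the coordinates $(t,\xi,\theta)$ and for every $R>0$,
\[
\lim_{T\to\infty}\frac1T\int_T^{2T}\!\!\int_{-R}^R\int_{\mathbb S^1}\left(\left|\frac{\frac{p+1}{2}|D_n\phi|^2+|\phi|^{p+1}}{\Phi^{p+1}}-a(\theta)^{p+1}\right|+\frac{|D^\perp\phi|^2}{\Phi^{p+1}}\right)d\theta d\xi dt=0 .
\]
Moreover $|Q|\le C_p\int_{\mathbb S^1}a^{\frac{p+3}{2}}d\theta$. In particular $a\not\equiv0$ if $Q\ne0$.
\end{thm}

\begin{Remark}
To leading order the field therefore varies only along the integral curves of $n$, with the energy of an anharmonic oscillator of amplitude $a(\theta)\Phi$. The data enter only through $a$. The convergence is strong, so this energy neither oscillates nor concentrates at any scale.
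\end{Remark}

\begin{Remark}
Apart from identifying $F_{12}$ with $J^0$, we use the second equation of \eqref{eq:CSH} only through the identity $F_{\mu\nu}J^\nu=0$, whose role was pointed out in \cite{WY}. Hence the three theorems also hold for complex solutions of $\Box\phi=|\phi|^{p-1}\phi$, with $J^0$ in place of $F_{12}$.
\end{Remark}

\begin{Remark}
The theorems do not determine the phase of $\phi$ or its sharp uniform decay rate. The layer carries all the flux but a vanishing part of the energy. We do not know whether $a$ can be nonzero for real solutions, and for $p=3$ we prove only Theorems \ref{thm:decay} and \ref{thm:flux}.
\end{Remark}

We now describe the proof. Let $u=\frac{t-r}{2}$ and $v=\frac{t+r}2$. Near the light cone, the change of variable $\tau=\la(v)$ removes the decaying coefficient from the nonlinear term in the equation for $r^{\frac12}\phi$. We then use the logarithmic coordinates
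\[
\si=\tfrac12\log(u\tau),\qquad \eta=\tfrac12\log(\tau/u).
\]
In these coordinates the field oscillates rapidly. By the virial identity its mean pressure is $\ka=\frac{p-1}{p+3}$ times its energy density, up to spatial derivatives. This equation of state is familiar in cosmology \cite{Tu}. Landau \cite{La} and Khalatnikov \cite{Kh} found that a relativistic fluid expanding in one direction develops an approximately Gaussian distribution in rapidity, and this is the origin of the profile $\Phi$. A universal Gaussian limit for a different dispersive equation, also governed by a hidden parabolic equation, was proved by Carles-Gallagher \cite{CG}.

We do not justify a fluid approximation. Instead we take a positive solution $h$ of the heat equation $\pa_\si h=\frac{p-1}4\pa_\eta^2h$ and use the multiplier
\[
X=h^{-\ka}\Big(\pa_\si-\frac{p-1}{4}\,\frac{\pa_\eta h}{h}\,\pa_\eta\Big)e^{-(1-\ka)\si}.
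\]
For constant $h$ this is, in the variables $(u,\tau)$, the symmetric member of the family of one dimensional multipliers in \cite{WY1}. The modulation by $h$ is in the spirit of the relative entropy method \cite{Da}. The heat equation is exactly the condition under which the bulk term is a sum of squares plus integrable errors. The estimates of \cite{WY} are strong enough to control what enters through the sides of a suitable wedge $|\eta|\le c\si$. This gives the upper bounds, and conservation of $Q$ gives the lower bound.

Theorem \ref{thm:profile} has two further difficulties. First, the angular distance which a signal can travel in a unit of $\si$ tends to zero, so the energy density could develop ever finer angular structure. We exclude this by renormalizing the equation for a local average of the energy density, in the sense of DiPerna-Lions \cite{DL}. Each angular scale is controlled by the dissipation which remains after that scale has lost causal contact. Second, the energy density is only bounded in $L^1$ and could oscillate inside each averaging cell. We exclude this with Allard's strong constancy lemma \cite{Al}, applied once above and once at the wavelength of the field.

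Section 2 derives rough bounds from the estimates of \cite{WY}. Section 3 contains the main multiplier estimate and the proofs of Theorems \ref{thm:decay} and \ref{thm:flux}. Theorem \ref{thm:profile} is proved in Section 4.

\section{Rough energy estimates near the light cone}
From now on $1<p\le3$ and
\[
\ga=\frac{p-1}{2},\qquad \ka=\frac{p-1}{p+3},\qquad \beta=1-\ka=\frac4{p+3},
\]
so that $\la'(t)=t^{-\ga}$. Implicit constants depend only on $p$ and $\mathcal E$ unless stated otherwise, and $c$ denotes a small positive constant depending on $p$. We write $\langle z_1,z_2\rangle=\Re(z_1\overline{z_2})$, $\slashed D=r^{-1}D_\theta$ and
\[
\se=\tfrac12\big(|D_t\phi|^2+|D_r\phi|^2+|\slashed D\phi|^2\big)+\tfrac{1}{p+1}|\phi|^{p+1},\qquad
\sff=\tfrac12\big(|D_L\phi|^2+|\slashed D\phi|^2\big)+\tfrac1{p+1}|\phi|^{p+1}.
\]
The only estimate for \eqref{eq:CSH} which we quote is the following.

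\begin{Lem}[Wei-Yang \cite{WY}]\label{lem:WY}
For all $t\ge0$,
\begin{equation}\label{eq:WY}
\int_{\R^2}\big(\sff+(1+t)^{-2}|\phi|^2\big)dx\les(1+t)^{-\ga}.
\end{equation}
\end{Lem}
Indeed, the bound for $|\phi|^{p+1}$ is Theorem 1 of \cite{WY}, and those for $\slashed D\phi$ and $\phi$ are Proposition 3.1 there. The conformal energy estimate in the proof of that proposition bounds the squared $L^2$ norms of $tD_t\phi+rD_r\phi+\phi$ and $tD_r\phi+rD_t\phi$ by $(1+t)^{2-\ga}$. The sum of these two functions is $(t+r)D_L\phi+\phi$, which gives the bound for $D_L\phi$.

\begin{Lem}\label{lem:basic}
For $U\ge1$ and $t\ge0$,
\begin{gather}
\int_{u\le0}(u^2\se+|\phi|^2)\,dx\les1,\qquad \int_{u\le U}|\phi|^2dx\les U^2,\label{eq:ext}\\
\int_{u\ge0}u\,\se\,dx\les\la(t+2),\qquad \int_0^\infty\!\!\int_{u\le U}\sff\,dxdt\les U.\label{eq:int}
\end{gather}
\end{Lem}
\begin{proof}
Local conservation of energy gives $\frac{d}{dt}\int g(u)\se\,dx=\frac12\int g'(u)\sff\,dx$. The choices $g=u_-^2$, $g=u_+$ and $g=(U-u)_+$, together with \eqref{eq:WY}, give the bounds for $\se$ and $\sff$. For $r_0\ge0$ we have Hardy's inequality
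\[
\int_{r\ge r_0}|\phi|^2dx\le4\int_{r\ge r_0}(r-r_0)^2|D_r\phi|^2dx.
\]
Apply it with $r_0=t$ and with $r_0=t-2U$. If $t<2U$, use \eqref{eq:WY} instead.
\end{proof}

In the coordinates $(u,v,\theta)$ we have $r=v-u$ and $dxdt=2r\,dudvd\theta$. The function $\psi=r^{\frac12}\phi$ solves
\begin{equation}\label{eq:psi}
\tfrac12(D_uD_v+D_vD_u)\psi=r^{-2}\big(D_\theta^2+\tfrac14\big)\psi-r^{-\ga}|\psi|^{p-1}\psi .
\end{equation}
Recall that $\tau=\la(v)$, so that $D_\tau=v^\ga D_v$. Fix
\[
b_0=1+\ga+\ga^2,\qquad b_1=1+\ga+\tfrac12\ga^2 .
\]
If $u\les\tau^{b_0}$, then $u\les v^{1-\ga^3}$ for $p<3$ and $u\les(\log v)^3$ for $p=3$. In both cases $u\ll v$ for large $v$.

\begin{Prop}\label{prop:rough}
Let $T$ be large, $1\le U\les T^{b_0}$ and $\mathcal R=\{U\le u\le2U,\ T\le\tau\le2T\}$. Then
\[
\int_{\mathcal R}\big(u^2|D_u\psi|^2+\tau^2|D_\tau\psi|^2+u\tau v^\ga r\,\sff\big)\frac{du\,d\tau\,d\theta}{u\tau}\les\min\{U,T\}.
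\]
\end{Prop}
\begin{proof}
Let $\mathcal R'=\{t\ge0,\ u\le3U,\ T/2\le\tau\le4T\}$. There $r\approx v$ and $t\le2v$, and on $\mathcal R$ also $t\approx v$. By \eqref{eq:WY} and \eqref{eq:int},
\begin{equation}\label{eq:f:cell}
\int_{\mathcal R'}\sff\,dxdt\les\min\{U,T\}.
\end{equation}
This bounds the third term. For the first term we use $|D_u\psi|^2\les r(\se+r^{-2}|\phi|^2)$. On each time slice of $\mathcal R$, energy conservation and Lemmas \ref{lem:WY} and \ref{lem:basic} give
\[
\int(\se+r^{-2}|\phi|^2)dx\les\min\{1,T/U\}+t^{-\ga}\les\min\{1,T/U\}.
\]
The integral of $t^{-\ga}$ over these times is $O(T)$. Hence the first term is $O(U\min\{1,T/U\})$.

For the second term we use the multiplier $r^\ga L$ of \cite{DR}. Pair \eqref{eq:psi} with $2D_v\psi$. The curvature terms add up to a multiple of $F_{v\nu}J^\nu=0$. Modulo a $\theta$-derivative we obtain
\[
\pa_u|D_v\psi|^2+r^{-2}\pa_v\big(|D_\theta\psi|^2-\tfrac14|\psi|^2\big)+\tfrac2{p+1}r^{-\ga}\pa_v|\psi|^{p+1}=0 .
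\]
Multiply by $r^\ga\zeta_1(u/U)\zeta_2(\tau/T)$ and integrate over $t\geq0$. Here $\zeta_1$ is nonincreasing, equals $1$ on $(-\infty,0]$, vanishes on $[3,\infty)$ and has $\zeta_1'<0$ on $[1,2]$. The function $\zeta_2\ge0$ is supported in $(\frac12,4)$ and equals $1$ on $[1,2]$. The terms containing $\pa_ur^\ga\,|D_v\psi|^2$ and $\pa_vr^{\ga-2}|D_\theta\psi|^2$ have a favorable sign, and $|\pa_v\zeta_2|\les v^{-\ga}T^{-1}\les v^{-1}$. With $\la(v_0)=T/2$ we find
\[
\frac1U\int_{\mathcal R}r^\ga|D_v\psi|^2dudvd\theta\les\int_{t=0,\,r\ge v_0}r^\ga\Big(\se+\frac{|\phi|^2}{r^2}\Big)dx+\int_{\mathcal R'}\Big(\frac{\sff}{T}+r^{\ga-3}|\phi|^2\Big)dxdt .
\]
The first integral on the right is $O(v_0^{\ga-2})=O(T^{-1})$. Since $r\gtrsim v_0+t$ on $\mathcal R'$, \eqref{eq:ext} bounds the contribution of $r^{\ga-3}|\phi|^2$ by $v_0^{\ga-2}U^2$. For $p=3$ this is $O(T^{-1})$. For $p<3$ it is $O(U/T)$, and the same contribution is also $O(1)$ by \eqref{eq:WY}, because then $t\les v_0$ on $\mathcal R'$. With \eqref{eq:f:cell}, the right hand side is therefore $O(\min\{U,T\}/T)$. This is the required bound.
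\end{proof}

\section{Sharp potential energy decay and location of the flux}
In this section we turn the rough bound into a sharp one. We first write the conservation laws in the coordinates $(\si,\eta,\theta)$. Integrals in which no measure is displayed are taken with respect to these coordinates.

\subsection{Logarithmic coordinates}
Let $c_i=\frac{b_i-1}{b_i+1}$, so that $\ka<c_1<c_0\le\frac12$. For a large constant $\si_0=\si_0(p)$ define the wedges
\[
\cW_i=\{\si\ge\si_0,\ |\eta|\le c_i\si\}=\{\si\ge\si_0,\ \tau^{1/b_i}\le u\le\tau^{b_i}\},\qquad i=0,1 .
\]
We work within a fixed distance of $\cW_0$. Since $\pa_\si=\tau\pa_\tau+u\pa_u$ and $\pa_\eta=\tau\pa_\tau-u\pa_u$, equation \eqref{eq:psi} becomes
\begin{equation}\label{eq:log}
D_\si^2\psi-D_\eta^2\psi-\ell^2D_\theta^2\psi+\mu|\psi|^{p-1}\psi=\tfrac14\ell^2\psi,\qquad
\ell^2=\frac{4u\tau v^\ga}{r^2},\quad \mu=4e^{2\si}\Big(\frac vr\Big)^\ga .
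\end{equation}
The Minkowski metric is $r^2\ell^2(-d\si^2+d\eta^2+\ell^{-2}d\theta^2)$. We write $\nabla=(\nabla_0,\nabla_1,\nabla_2)=(\pa_\si,\pa_\eta,\ell\pa_\theta)$.

Put $\Lambda=\pa_\si\log v=\pa_\eta\log v$. It equals $(1-\ga)^{-1}$ for $p<3$ and $\tau$ for $p=3$. For every $k$ we have $\Lambda^ku/v\les_k e^{-c\si}$. Also $\pa_\si\log r=(\Lambda v-u)/r\ge\Lambda$, so that $\pa_\si\log\ell\le1-(1-\frac\ga2)\Lambda$. It follows that
\begin{equation}\label{eq:coef}
\pa_\si\log\ell\le-\tfrac\ga4\Lambda,\quad |\nabla\log\ell|\les\Lambda,\quad
\ell^2+|\nabla\ell^2|+|\pa_\si\log\mu-2|+|\pa_\eta\log\mu|\les e^{-c\si}.
\end{equation}

Let $(\psi_0,\psi_1,\psi_2)=e^{-\beta\si/2}(D_\si\psi,D_\eta\psi,\ell D_\theta\psi)$ and define the densities
\begin{gather*}
K=|\psi_0|^2,\quad Y=|\psi_1|^2,\quad Z=|\psi_2|^2,\quad V=\frac{\mu e^{-\beta\si}}{p+1}|\psi|^{p+1},\quad \rho=e^{-\beta\si}|\psi|^2,\\
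E=\tfrac12(K+Y+Z)+V,\quad \Pi=K-E,\quad P_i=-\langle\psi_0,\psi_i\rangle,\quad P_{12}=\langle\psi_1,\psi_2\rangle .
\end{gather*}
The choice of $\beta$ gives
\begin{equation}\label{eq:rho}
\rho\approx e^{-2\beta\si}V^{\frac2{p+1}}.
\end{equation}
Since $\min\{u,\tau\}=e^{\si-|\eta|}$, Proposition \ref{prop:rough} says that for $(\si',\eta')$ in $\cW_0$
\begin{equation}\label{eq:rough}
\int_{|\si-\si'|+|\eta-\eta'|\le1}E\les e^{\ka\si'-|\eta'|}.
\end{equation}
This is exponentially small on $\cW_0\setminus\cW_1$, because $c_1>\ka$.

Pair \eqref{eq:log} in turn with $D_\si\psi$, $-D_\eta\psi$ and $-\ell D_\theta\psi$. In each case the curvature terms are a multiple of a component of $F_{\mu\nu}J^\nu$, so they vanish. We get
\begin{align}
\pa_\si E+\pa_\eta P_1+\nabla_2P_2&=-\beta E+V\pa_\si\log\mu+Z\pa_\si\log\ell+\tfrac18\ell^2(\pa_\si+\beta)\rho,\label{eq:b0}\\
\pa_\si P_1+\pa_\eta(Y+\Pi)+\nabla_2P_{12}&=-\beta P_1-V\pa_\eta\log\mu-Z\pa_\eta\log\ell-\tfrac18\ell^2\pa_\eta\rho,\label{eq:b1}\\
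\pa_\si P_2+\pa_\eta P_{12}+\nabla_2(Z+\Pi)&=(\pa_\si\log\ell-\beta)P_2+P_{12}\pa_\eta\log\ell-\tfrac18\ell^2\nabla_2\rho.\label{eq:b2}
\end{align}
Pairing with $\psi$ gives the virial identity
\begin{equation}\label{eq:N}
N:=K-Y-Z-(p+1)V=\tfrac12\big((\pa_\si+\beta)^2-\pa_\eta^2-\nabla_2^2\big)\rho-\tfrac14\ell^2\rho .
\end{equation}
From the definition of $N$,
\begin{equation}\label{eq:state}
2V=\beta\big(E-Y-Z-\tfrac12N\big),\qquad \Pi=E-Y-Z-2V=\ka(E-Y-Z)+\tfrac\beta2N .
\end{equation}

We call a distribution \emph{negligible} if it is a finite sum of terms $\nabla^\alpha G$ with $|\alpha|\le3$ and $|G|\les e^{-c\si}(1+E)$. We write $\equiv$ for equality modulo negligible terms. This class is stable under multiplication by functions of $(\si,\eta)$ which, with their derivatives, grow polynomially in $\si$. By \eqref{eq:coef} and \eqref{eq:rho}, $N$, $\nabla N$ and the terms containing $\rho$ in \eqref{eq:b0}--\eqref{eq:b2} are negligible. Thus
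\begin{align}
\pa_\si E+\pa_\eta P_1+\nabla_2P_2&\equiv-\beta Y-(\beta-\pa_\si\log\ell)Z,\label{eq:c0}\\
\pa_\si P_1+\pa_\eta(Y+\Pi)+\nabla_2P_{12}&\equiv-\beta P_1-Z\pa_\eta\log\ell .\label{eq:c1}
\end{align}

\subsection{A multiplier built from the heat equation}
Define $h(\si,\eta)$, $f$ and $w$ by
\[
\pa_\si h=\frac\ka\beta\pa_\eta^2h,\quad h(0,\eta)=\frac1{\pi(1+\eta^2)},\qquad f=h^{-\ka},\qquad w=-\frac\ka\beta\,\frac{\pa_\eta h}{h}.
\]
Here $\frac\ka\beta=\frac{p-1}4$. The bound $|\pa_\eta h|\le h$ holds at $\si=0$ and is preserved. Hence
\begin{equation}\label{eq:h1}
\int_\R h\,d\eta=1,\qquad \pa_\si h+\pa_\eta(hw)=0,\qquad \pa_\eta f=\beta wf,\qquad |w|\le\tfrac12 .
\end{equation}
From the heat kernel we read off that $h\les\si^{-\frac12}$ and that, as $\si\to\infty$,
\begin{equation}\label{eq:h2}
h=\frac{e^{-\frac{\eta^2}{(p-1)\si}}+o(1)}{\sqrt{\pi(p-1)\si}}\ \text{ uniformly in }\eta,\qquad h\les\frac{e^{-c\eta^2/\si}}{\sqrt\si}+\frac1{1+\eta^2}.
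\end{equation}
For $|\eta|\le\si$ and $\si\geq1$ we also have
\begin{equation}\label{eq:h3}
h\gtrsim\si^{-2},\qquad |\pa_\si^j\pa_\eta^kh|\les_{j,k}\si^{-\frac5{12}(2j+k)}h .
\end{equation}
To see the last bound, note that it holds for the heat kernel where its spatial argument is at most $\si^{\frac7{12}}$. Elsewhere the derivatives of the kernel are $O(e^{-c\si^{1/6}})$.

Let $\chi=\chi_0(\eta/\si)^6$, where $0\le\chi_0\le1$ is smooth, is supported in $(-c_0,c_0)$ and equals $1$ on $[-c_1,c_1]$. Then $|\nabla^\alpha\chi|\les\sqrt\chi$ for $|\alpha|\le3$. Our main unknown is
\[
z=1+\chi h^{-1-\ka}(E-wP_1).
\]
It is defined for $\si\ge\si_0$ and all $\eta$, and $z-1\approx\chi h^{-1-\ka}E$. The dissipation and the errors are measured by
\begin{gather*}
\cD=|\psi_1+w\psi_0|^2+\Lambda Z,\qquad
\sr=\si^{-\frac54}z+\mathbf 1_{\cW_0\setminus\cW_1}\sqrt\chi\,h^{-1-\ka}E,\\
\delta=\si^{-\frac54}z+h^{-1-\ka}\big(\chi\cD+\mathbf 1_{\cW_0\setminus\cW_1}E\big).
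\end{gather*}
Note that $\sr\le\delta$ and $\sr\les\sqrt{z\delta}$. Each of the quantities
\begin{equation}\label{eq:small}
Y,\quad Z,\quad P_1-wK,\quad wP_1,\quad P_2,\quad P_{12}
\end{equation}
is $O(\sqrt{E\cD}+w^2E)$. Since $w^2\les\si^{-\frac56}$, each becomes $O(\sqrt{z\delta})$ after multiplication by $\chi h^{-1-\ka}$.

\begin{Lem}\label{lem:identity}
There are functions $B_1,B_2=O(\sqrt{z\delta})$ and $d\approx\chi h^{-1-\ka}\cD$ such that
\begin{equation}\label{eq:main}
\pa_\si(hz)+\pa_\eta(hwz+hB_1)+\nabla_2(hB_2)+hd=\sum_{|\alpha|\le3}\nabla^\alpha O(h\sr).
\end{equation}
The functions $B_i$, $d$ and the error terms are supported in $\cW_0$.
\end{Lem}
\begin{proof}
Multiply \eqref{eq:c0} by $f$ and \eqref{eq:c1} by $-fw$, and add. Using $\pa_\eta f=\beta wf$ and $|\psi_1+w\psi_0|^2=Y-2wP_1+w^2K$, we obtain
\begin{align*}
&\pa_\si\big(f(E-wP_1)\big)+\pa_\eta\big(f(P_1-wY-w\Pi)\big)+\nabla_2\big(f(P_2-wP_{12})\big)\\
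&\equiv-\beta f|\psi_1+w\psi_0|^2-f(\beta-\pa_\si\log\ell-w\pa_\eta\log\ell)Z\\
&\quad+E\,\pa_\si f-(Y+\Pi)\pa_\eta(fw)+\beta fw^2K-P_1\pa_\si(fw).
\end{align*}
By \eqref{eq:state}, $\Pi\equiv\ka E+O(Y+Z)$ and $K\equiv(1+\ka)E+O(Y+Z)$. After this substitution the coefficient of $E$ in the last line is
\[
\pa_\si f-\ka\pa_\eta(fw)+\beta(1+\ka)fw^2=-\frac{\ka f}{h}\big(\pa_\si h+\pa_\eta(hw)\big)=0 .
\]
By \eqref{eq:h3}, what remains of that line is bounded by
\[
C\si^{-\frac56}f(Y+Z)+C\si^{-\frac54}fE\les\si^{-\frac56}f\cD+\si^{-\frac54}fE .
\]
By \eqref{eq:coef}, the second line is $\approx-f\cD$. It absorbs the term $\si^{-\frac56}f\cD$ when $\si_0$ is large.

Since $K-\Pi=E$, the flux $P_1-wY-w\Pi$ differs from $w(E-wP_1)$ by a bounded combination of the quantities \eqref{eq:small}. Now multiply the identity by $\chi$ and add $\pa_\si h+\pa_\eta(hw)=0$. The terms in which a derivative falls on $\chi$, and the negligible terms, have the form displayed on the right of \eqref{eq:main}.
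\end{proof}

\begin{Prop}\label{prop:main}
For all large $k$,
\[
\int_{\si\ge\si_0}h\delta+\int_{k\le\si\le k+1}hz+\int_{\cW_0\cap\{|\si+\eta-k|\le1\}}hz\les1 .
\]
\end{Prop}
\begin{proof}
Let $M(\si)=\int hz\,d\eta d\theta$. By \eqref{eq:rough} and \eqref{eq:h3},
\[
\int_k^{k+1}M\,d\si\les k^Ce^{\ka k},\qquad \int_{\cW_0\setminus\cW_1}h^{-\ka}E\les1 .
\]
Let $\zeta_0(\si)$ increase smoothly from $0$ to $1$ on $[\si_0,\si_0+1]$. Test \eqref{eq:main} with
\[
\zeta(\si)=\zeta_0(\si)(1+\si^{-\frac18})(1+e^{\si-k})^{-1},
\]
which is permitted because $\ka<1$. For $\si\ge\si_0+1$ we have $|\zeta^{(j)}|\les\zeta$ for $j\le3$, and $-\zeta'\gtrsim\si^{-\frac98}\zeta+\mathbf 1_{[k,k+1]}$. Therefore
\[
\int_k^{k+1}M\,d\si+\int\si^{-\frac98}\zeta M\,d\si+\int\zeta hd\le C(\si_0)+C\int\si^{-\frac54}\zeta M\,d\si .
\]
The last constant is independent of $\si_0$, so the last term is absorbed for $\si_0$ large. This bounds the second integral of the proposition. Letting $k\to\infty$ bounds the first.

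For the third, note that \eqref{eq:main} also holds with $z-1$ in place of $z$. Test it with $\zeta_0(\si)\zeta_1(\si+\eta-k)$, where $\zeta_1$ decreases from $1$ to $0$ on $[-2,2]$ and $\zeta_1'<0$ on $[-1,1]$. This gives
\[
\int|\zeta_1'|\,h\big((1+w)(z-1)+B_1\big)\les1 .
\]
Finally $|B_1|\le\frac14z+C\delta$, and by \eqref{eq:h2} the integral of $h$ over $\cW_0\cap\{|\si+\eta-k|\le2\}$ is bounded.
\end{proof}

\subsection{Proof of Theorems \ref{thm:decay} and \ref{thm:flux}}
Let $\cS=\cW_1\cap\{t\in I_T\}$ and $k=\log T$. On $\cS$ we have $\la(t)/\tau\to1$ as $T\to\infty$. Hence $|\si+\eta-k|\le1$, $\si\approx k$ and
\begin{equation}\label{eq:xi}
\xi=\frac{-2\eta+O(1)}{\sqrt{2(p-1)k+O(1)}}.
\end{equation}
The other points with $t\in I_T$ satisfy $u\gtrsim T^{b_1}$ or $u\les T^{1/b_1}$. We will use repeatedly that $b_1>\frac{p+1}2$.

\medskip
\emph{Upper bound in Theorem \ref{thm:decay}.} By the definition of $V$,
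\begin{equation}\label{eq:Vmeasure}
u^{-\frac2{p+3}}|\phi|^{p+1}dxdt=(p+1)\tau^{\frac2{p+3}}V\,d\si d\eta d\theta .
\end{equation}
Proposition \ref{prop:main} gives
\begin{equation}\label{eq:ES}
\int_\cS V\le\int_\cS E\les\int_\cS h^{1+\ka}z\les k^{-\frac\ka2},
\end{equation}
which is the required bound on $\cS$. By \eqref{eq:WY}, the region $u\gtrsim T^{b_1}$ contributes $O(T^{1-\frac{2b_1}{p+3}})$. By \eqref{eq:int} and a dyadic decomposition in $u$, the region $u\les T^{1/b_1}$ contributes $O(T^{\frac{p+1}{b_1(p+3)}})$. Both exponents are smaller than $\frac2{p+3}$.

\medskip
\emph{Theorem \ref{thm:flux}.} We use $|F_{12}|\le|\phi||D_t\phi|$ and $\frac12-\frac1{p+1}=\frac\ga{p+1}$. Let $t\in I_T$. The set $\{U\le u\le2U\}$ has area $O(tU)$. H\"older's inequality, \eqref{eq:WY} and \eqref{eq:int} give
\begin{equation}\label{eq:flux:far}
\int_{U\le u\le2U}|F_{12}|dx\les(tU)^{\frac\ga{p+1}}t^{-\frac\ga{p+1}}(T/U)^{\frac12}=T^{\frac12}U^{-\frac1{p+1}}.
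\end{equation}
The sum over dyadic $U\gtrsim T^{b_1}$ tends to zero. Next let $U\approx T^{1/b_1}$. By \eqref{eq:ext}, the region $u\le-U$ contributes $O(U^{-1})$. By H\"older's and Jensen's inequalities, energy conservation and \eqref{eq:int},
\[
\frac1T\int_{I_T}\int_{|u|\le U}|F_{12}|dx\,d\la(t)\les U^{\frac\ga{p+1}}\Big(\frac1T\int_{I_T}\int_{u\le U}\sff\,dxdt\Big)^{\frac1{p+1}}\les U^{\frac12}T^{-\frac1{p+1}}\to0 .
\]

It remains to consider $\cS$. There $u\le\tau v^\ga$, so \eqref{eq:rho} gives
\[
ru|F_{12}|\les|\psi|\big(u|D_u\psi|+\tau|D_\tau\psi|\big)\les e^{\beta\si}\sqrt{\rho E}\les V^{\frac1{p+1}}E^{\frac12}.
\]
Also $T^{-1}dx\,d\la(t)\approx ru\,d\si d\eta d\theta$, and $\frac1{p+1}+\frac12=\frac1{1+\ka}$. Hence for any measurable $\cS'\subset\cS$,
\begin{equation}\label{eq:flux:S}
\frac1T\int_{\cS'}|F_{12}|dx\,d\la(t)\le C_p\int_{\cS'}V^{\frac1{p+1}}E^{\frac12}\le C_p\int_{\cS'}h(z-1)^{\frac1{1+\ka}}\les\Big(\int_{\cS'}h\Big)^{\frac\ka{1+\ka}}.
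\end{equation}
The last step uses Proposition \ref{prop:main}. For $\cS'=\cS\cap\{\xi\in\mathcal I\}$, \eqref{eq:h2} and \eqref{eq:xi} give $\limsup\int_{\cS'}h\les\int_{\mathcal I}e^{-\xi^2/2}d\xi$. Since $\frac\ka{1+\ka}=\frac{p-1}{2(p+1)}$, Theorem \ref{thm:flux} follows.

\medskip
\emph{Lower bound in Theorem \ref{thm:decay}.} Let $Q\ne0$. By Theorem \ref{thm:flux} we can fix $R$ so that, for large $T$, the left side of \eqref{eq:flux:S} with $\cS'=\cS\cap\{|\xi|\le R\}$ is at least $|Q|/2$. This set has measure $O(R\sqrt k)$. By H\"older's inequality and \eqref{eq:ES},
\[
|Q|\les\Big(\int_\cS V\Big)^{\frac1{p+1}}k^{-\frac\ka4}\big(R\sqrt k\big)^{\frac\ga{p+1}}.
\]
Since $\frac{\ka(p+1)}4-\frac\ga2=-\frac\ka2$, we obtain $\int_\cS V\gtrsim_Qk^{-\frac\ka2}$. Together with \eqref{eq:Vmeasure} this completes the proof. \qed

\section{Asymptotic profile for $p<3$}
In this section $p<3$. Then $\Lambda$ is constant, $\cD\les E$, and all derivatives of $\log\ell$ are bounded. We show that $z$ converges strongly to a function of $\theta$. We first prove this for a local average of $z$, and then remove the average.

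\subsection{Local averages}
Write $G\simeq0$ if $G$ is a finite sum of terms $\nabla^\alpha O(\sqrt{z\delta})$, $|\alpha|\le3$, supported in $\cW_0$. This class is stable under multiplication by functions of $(\si,\eta)$ which are bounded together with their derivatives.

\begin{Lem}\label{lem:grad}
We have $\nabla_iz\simeq0$ for $i=0,1,2$.
\end{Lem}
\begin{proof}
Since $d+\sr\les\sqrt{z\delta}$, dividing \eqref{eq:main} by $h$ gives $\pa_\si z+w\pa_\eta z\simeq0$. Let $H=h^{1+\ka}$. By \eqref{eq:state} and \eqref{eq:small},
\begin{align*}
\chi H^{-1}P_1&=(1+\ka)w(z-1)+\tfrac\beta2w\chi H^{-1}N+O(\sqrt{z\delta}),\\
\chi H^{-1}\Pi&=\ka(z-1)+\tfrac\beta2\chi H^{-1}N+O(\sqrt{z\delta}).
\end{align*}
Multiply \eqref{eq:c1} by $\chi H^{-1}$. The terms containing $N$ or $\nabla\chi$ are $\simeq0$, and $|\pa_\si w|+|w\pa_\si\log H|\les\si^{-\frac54}$. Hence
\[
(1+\ka)w\pa_\si z+\ka\pa_\eta z+\big(\beta(1+\ka)w+\ka\pa_\eta\log H\big)(z-1)\simeq0 .
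\]
The last bracket vanishes by the definition of $w$. Since $w$ is small, the two relations give $\pa_\si z\simeq0$ and $\pa_\eta z\simeq0$. Multiplying \eqref{eq:b2} by $\chi H^{-1}$ gives $\ka\nabla_2z\simeq0$.
\end{proof}

For $s\in[-1,1]^3$ define the shifted function
\[
G^s(\si,\eta,\theta)=G\big(\si+s_0,\ \eta+s_1,\ \theta+s_2\ell(\si+s_0,\eta+s_1)\big).
\]
Our functions do not depend on $\theta$ outside $\cW_0$, so the value of $\ell$ there is irrelevant. Let $W(s)$ be the multiple of $\prod_i(1-s_i^2)_+^{10}$ with integral one. For $\si\ge\si_1:=\si_0+2$ put
\[
\overline G=\int W(s)G^s\,ds,\qquad \fd=\int_{[-1,1]^3}\delta^s\,ds .
\]
The shifts preserve measure, and $h^s\approx h$. Proposition \ref{prop:main} therefore gives
\begin{equation}\label{eq:fd}
\int_{\si\ge\si_1}h\,\fd<\infty .
\end{equation}

\begin{Lem}\label{lem:avg}
There are $C^1$ functions $j=(j_1,j_2)$, supported within distance $2$ of $\cW_0$, such that
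\begin{equation}\label{eq:avg}
\pa_\si(h\bar z)+\pa_\eta(hw\bar z+hj_1)+\nabla_2(hj_2)=O(h\fd),\qquad |\nabla\bar z|+|j|\les\sqrt{\bar z\fd}.
\end{equation}
\end{Lem}
\begin{proof}
The chain rule gives, for $i=0,1$,
\[
\pa_{s_2}G^s=\frac{\ell^s}{\ell}\nabla_2(G^s)=(\nabla_2G)^s,\qquad
\pa_{s_i}G^s=\nabla_i(G^s)=(\nabla_iG)^s+s_2(\nabla_i\log\ell)^s(\nabla_2G)^s .
\]
So a derivative inside an average can be moved onto the kernel by integrating by parts in $s$. The derivatives of $W$ up to order five are $O(\sqrt W)$. Lemma \ref{lem:grad} and the Cauchy-Schwarz inequality then give
\begin{equation}\label{eq:key}
\Big|\int Wg\,(\nabla_iz)^sds\Big|\les\int\sqrt{Wz^s\delta^s}\,ds\le\sqrt{\bar z\fd},\qquad i=0,1,2,
\end{equation}
whenever $g(s)$ is bounded together with its derivatives. This proves the bound for $\nabla\bar z$.

Now divide \eqref{eq:main} by $h$:
\[
\nabla_0z+w\nabla_1z+\nabla_1B_1-\tfrac\beta\ka wB_1+\nabla_2B_2=\sum_{|\alpha|\le3}\nabla^\alpha O(\delta).
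\]
The average of the right hand side is $O(\fd)$. By \eqref{eq:h3}, $w^s-w$ and its derivatives in $s$ are $O(\si^{-\frac56})$. Taking $w$ out of the averages therefore costs $O(\si^{-\frac56}\sqrt{\bar z\fd})$. This is $O(\fd)$, because $\si^{-\frac54}\bar z\les\fd$. Next, for $i=0,1$,
\[
\overline{\nabla_2B_2}=\nabla_2\big(\ell^{-1}\overline{\ell B_2}\big),\qquad
\nabla_i\overline G-\overline{\nabla_iG}=\nabla_2\int s_2W\,\frac{(\nabla_i\ell)^s}{\ell}\,G^s\,ds .
\]
For $G=B_1$ the last integral is $O(\sqrt{\bar z\fd})$. For $G=z$ the same bound follows from \eqref{eq:key} after one integration by parts, since $s_2W=-\frac1{22}\pa_{s_2}((1-s_2^2)W)$. We take $j_1=\overline{B_1}$ and collect all terms under $\nabla_2$ in $j_2$.
\end{proof}

\subsection{Convergence of the local averages}
For $G\in C^2([1,\infty))$, \eqref{eq:avg} and \eqref{eq:h1} give the renormalized equation
\begin{equation}\label{eq:ren}
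\pa_\si\big(hG(\bar z)\big)+\pa_\eta\big(hwG(\bar z)+hG'(\bar z)j_1\big)+\nabla_2\big(hG'(\bar z)j_2\big)=O\big((|G'(\bar z)|+\bar z|G''(\bar z)|)h\fd\big).
\end{equation}

\begin{Prop}\label{prop:conv}
There is $z_\infty\in L^1(\mathbb S^1)$, $z_\infty\ge1$, such that
\[
\lim_{\si\to\infty}\int h|\bar z-z_\infty|\,d\eta d\theta=0,\qquad
\lim_{k\to\infty}\int_{\si+\eta=k,\ |\eta|\le k/4}h|\bar z-z_\infty|\,d\eta d\theta=0 .
\]
\end{Prop}
\begin{proof}
\emph{Step 1: uniform integrability.} Let $G_1\ge0$ be smooth, with $G_1(x)=0$ for $x\le1$ and $G_1(x)=x$ for $x\ge2$. Use \eqref{eq:ren} with $G(x)=MG_1(x/M)$. The function $\bar z$ is bounded on $\{\si=\si_1\}$. So for large $M$,
\begin{equation}\label{eq:ui}
\sup_{\si\ge\si_1}\int_{\bar z\ge2M}h\bar z\,d\eta d\theta\les\int_{\bar z\ge M}h\fd,
\end{equation}
and this tends to zero as $M\to\infty$ by \eqref{eq:fd}.

\emph{Step 2: a weak limit.} Let $y=1/\bar z\in(0,1]$. By \eqref{eq:ren},
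\begin{equation}\label{eq:y}
\pa_\si(hy)+\pa_\eta(hwy+h\tilde j_1)+\nabla_2(h\tilde j_2)=O(h\fd),\qquad |\nabla y|^2+|\tilde j|^2\les\fd .
\end{equation}
Put $m_\si(\theta)=\int hy\,d\eta$. Test \eqref{eq:y} with a smooth function of $\theta$. The angular flux contributes $O(\ell h\sqrt\fd)$ near $\cW_0$, which is integrable since $\ell\les e^{-c\si}$. Hence $m_\si$ converges weakly in $L^2(\mathbb S^1)$ to some $y_\infty$.

\emph{Step 3: compactness in the angle.} For $\ep>0$ let $y_\ep(\theta)=y(\theta+\ep)-y(\theta)$. This function is bounded by one, is supported near $\cW_0$, and solves the difference of two copies of \eqref{eq:y}. Let $\omega=\omega_0(\ell/\ep)$, where the cutoff $\omega_0$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For small $\ep$, on the support of $y_\ep$ we have $\omega=0$ at $\si=\si_1$ and $\omega=1$ for large $\si$. Moreover $|\nabla\omega|\les1$. Where $\nabla\omega\ne0$ we have $\ep\le\ell\le2\ep$, and thus
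\[
\|y_\ep\|_{L^2_\theta}\le\ep\|\pa_\theta y\|_{L^2_\theta}\le\|\nabla_2y\|_{L^2_\theta}.
\]
Multiply the equation for $y_\ep$ by $2\omega y_\ep$ and integrate by parts. With $\tilde j_\ep$ denoting the difference of the fluxes,
\begin{align*}
\frac d{d\si}\int\omega hy_\ep^2\,d\eta d\theta&\les\int h\Big(|\nabla\omega|\big(y_\ep^2+|y_\ep||\tilde j_\ep|\big)+\omega\big(|\tilde j_\ep||\nabla y_\ep|+\fd\big)\Big)d\eta d\theta\\
&\les\int_{\ell\le2\ep}h\fd\,d\eta d\theta .
\end{align*}
Here all integrals are taken near $\cW_0$, where $\ell\le2\ep$ forces $\si\to\infty$ as $\ep\to0$. By \eqref{eq:fd},
\[
\lim_{\ep\to0}\limsup_{\si\to\infty}\|m_\si(\cdot+\ep)-m_\si\|_{L^2}=0 .
\]
Average over $\ep\in(0,\ep_0)$ and use Fatou's lemma for bounded functions. This shows that $m_\si$ is asymptotically close in $L^2$ to its moving average of width $\ep_0$, with an error which tends to zero with $\ep_0$. The moving averages converge strongly. Hence $m_\si\to y_\infty$ in $L^2$.

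\emph{Step 4: independence of $\eta$.} By \eqref{eq:ren} with $G(x)=x^{-2}$, the integral $\int hy^2d\eta d\theta$ has a limit. By Step 3, so does
\[
\int h|y-m_\si|^2d\eta d\theta=\int hy^2d\eta d\theta-\|m_\si\|_{L^2}^2 .
\]
By \eqref{eq:fd} there is a sequence of values of $\si$ tending to infinity along which $\si\int h|\pa_\eta y|^2d\eta d\theta\to0$. On $|\eta|\le R\sqrt\si$ we have $h\approx_R\si^{-\frac12}$. Poincar\'e's inequality shows that, along this sequence, $y$ minus its mean in $\eta$ tends to zero there in $L^2(h\,d\eta d\theta)$. The $h$-measure of $|\eta|\ge R\sqrt\si$ is uniformly small for large $R$. So the limit above is zero, and $\int h|y-y_\infty|^2d\eta d\theta\to0$.

Each truncation $\min\{\bar z,M\}$ is a Lipschitz function of $y$. With \eqref{eq:ui} this shows that $z_\infty=1/y_\infty$ is integrable, and proves the first assertion.

\emph{Step 5: null lines.} Let $\zeta(\theta)$ be smooth and $q=(\sqrt{\bar z}-\zeta)^2$. Combine \eqref{eq:ren} for $G=x$, $\sqrt x$ and $1$. After integration in $\theta$ we obtain a conservation law with density $hq$ and flux $hwq+O(h\sqrt{q\fd})$. Its source is integrable, with a bound depending on $\zeta$. Integrate it over the triangle
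\[
\{\si\ge\tfrac34k,\ \si+\eta\le k,\ \si-\eta\le\tfrac32k\}.
\]
Since $|w|\le\frac12$, the outgoing flux through each null side is at least $\frac14hq-Ch\fd$. The function $\fd$ is a local average of $\delta$. So the integral of $h\fd$ along these sides is bounded by $C\int_{\si\ge k/2}h\delta$, which tends to zero. On the base we use the first assertion. This gives
\[
\limsup_{k\to\infty}\int_{\si+\eta=k,\ |\eta|\le k/4}hq\,d\eta d\theta\les\|\sqrt{z_\infty}-\zeta\|_{L^2}^2 .
\]
Letting $\zeta\to\sqrt{z_\infty}$ in $L^2$ proves the second assertion.
\end{proof}

\subsection{Absence of small scale oscillations}
To pass from $\bar z$ to $z$ we use the following form of Allard's strong constancy lemma \cite{Al}; see also \cite{DPR}. In this subsection $o(1)$ and $O(1)$ denote sequences of functions, vectors or matrices which tend to zero, respectively are bounded, in $L^1_{loc}$.

\begin{Lem}\label{lem:Allard}
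Let $G_n=O(1)$ on an open subset of $\R^3$. Assume that $G_n\to0$ in distributions and that the gradient satisfies $\pa G_n=\dv o(1)+O(1)$. Then $G_n\to0$ locally in measure. If $G_n$ is uniformly bounded below, then $G_n\to0$ in $L^1_{loc}$.
\end{Lem}
\begin{proof}
For a cutoff $\zeta$ we have $\pa(\zeta G_n)=\dv M_n+b_n$, where $M_n\to0$ in $L^1$, $b_n$ is bounded in $L^1$, and both are supported in a fixed compact set. Thus
\[
\zeta G_n=\Delta^{-1}\dv\dv M_n+\Delta^{-1}\dv b_n .
\]
The last term is precompact in $L^1_{loc}$. It tends to zero in distributions because the other two terms do, so it tends to zero in $L^1_{loc}$. The first term on the right is then locally integrable. It tends to zero in measure by the weak type $(1,1)$ bound for Calder\'on-Zygmund operators, applied after mollification. If $G_n$ is bounded below, its negative part tends to zero in $L^1_{loc}$ by dominated convergence. Since $\int\zeta G_n\to0$, so does its positive part.
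\end{proof}

Define $\osc=\int_{[-\frac12,\frac12]^3}|z^s-\bar z|\,ds$. Clearly $\osc\les\bar z$.

\begin{Prop}\label{prop:osc}
Let $x_n=(\si_n,\eta_n,\theta_n)$ satisfy $\si_n\to\infty$ and $|\eta_n|\le\frac12c_1\si_n$. If $\bar z(x_n)$ is bounded and $\fd(x_n)\to0$, then $\osc(x_n)\to0$.
\end{Prop}
\begin{proof}
We may pass to subsequences. Use the coordinates $\big(\si-\si_n,\ \eta-\eta_n,\ (\theta-\theta_n)/\ell(x_n)\big)$, with derivatives $\pa=(\pa_0,\pa_1,\pa_2)$. We call the last two coordinates spatial. The function $\ell/\ell(x_n)$ converges smoothly to a positive limit. Hence the cell $s\in(-1,1)^3$ around $x_n$ converges to a connected open set, on which we work. There $z=O(1)$ and $\delta=o(1)$. By Lemma \ref{lem:grad}, $z$ converges weakly as a measure to a constant $1+E_*$.

We also have $\bar z(x_n)\to1+E_*$. Indeed,
\[
\bar z-\int W(s)z^{s/2}ds=\int_{1/2}^1\frac{d}{d\vartheta}\int W(s)z^{\vartheta s}ds\,d\vartheta=O\big(\sqrt{\bar z\fd}\big)
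\]
by the proof of \eqref{eq:key}, because $W(s/\vartheta)\le W(s)$. It therefore suffices to show that $z\to1+E_*$ in $L^1_{loc}$.

Divide all the densities by the constant $h(x_n)^{1+\ka}$, keeping their names. Then $z-1$ equals $E$ times a factor tending uniformly to one, so we must show that $E\to E_*$ in $L^1_{loc}$. The quantities $Y$, $Z$, $P_1$, $P_2$, $P_{12}$ and $\rho$ are $o(1)$. By \eqref{eq:b0}--\eqref{eq:b2} and \eqref{eq:state},
\begin{gather}
\pa_0\big(E+o(1)\big)=\pa_1o(1)+\pa_2o(1)+O(1),\qquad \pa_i\Pi=\dv o(1)+O(1)\quad(i=1,2),\label{eq:m1}\\
\Pi=\ka E+\tfrac\beta2N+o(1)=E-2V+o(1).\label{eq:m2}
\end{gather}
Let $g$ be the constant multiple of $|\psi|$ for which $V/g^{p+1}$, a smooth positive function with bounded derivatives, equals one at $x_n$. By \eqref{eq:rho} and \eqref{eq:h3} there are constants $\ep_n\to0$ with $\rho\approx\ep_n^2g^2$. The diamagnetic inequality gives
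\begin{equation}\label{eq:g}
g^{p+1}+\ep_n^2|\pa g|^2\les E,\qquad \ep_n^2\big(|\pa_1g|^2+|\pa_2g|^2\big)\les Y+Z=o(1).
\end{equation}
In particular $\pa\rho=\ep_nO(1)$, and \eqref{eq:N} gives $N=\ep_n\dv O(1)+o(1)$. Let $S_R$ denote averaging over cubes of side $R\ep_n$. On compact sets $\limsup_n\|S_RN\|_{L^1}\le C/R$.

\emph{Step 1: scales above $\ep_n$.} Let $R_n\to\infty$ with $R_n\ep_n\to0$. Then $S_{R_n}N=o(1)$. By \eqref{eq:m1} and the first formula in \eqref{eq:m2}, Lemma \ref{lem:Allard} applies to $S_{R_n}E-E_*\ge-E_*$. This holds for every such sequence $R_n$ and along every subsequence. Hence on compact sets
\begin{equation}\label{eq:SR}
\lim_{R\to\infty}\limsup_{n\to\infty}\|S_RE-E_*\|_{L^1}=0 .
\end{equation}

\emph{Step 2: the potential energy.} Consider a cube of side $R\ep_n$ on which the mean of $E$ is at most $E_*+1$. By \eqref{eq:g} and the Sobolev inequality in three dimensions, the mean of $g^6$ on it is at most $C(R,E_*)$. Thus
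\[
S_R\big(V\mathbf 1_{g>M}\big)\le C(R,E_*)M^{p-5}+(E_*+1)|S_RE-E_*| .
\]
Integrating and using \eqref{eq:SR}, we find that $\limsup_n\int_{g>M}V\to0$ on compact sets as $M\to\infty$.

Now fix $R$ and write $S_R=S'S''$, where $S'$ averages in the spatial variables and $S''$ in the remaining one. By \eqref{eq:g}, spatial translations of size at most $R\ep_n$ change $g$ by a quantity which tends to zero in $L^2_{loc}$, uniformly in the translation. Since $\min\{g,M\}^{p+1}$ is a Lipschitz function of $g$, we conclude that $(1-S')V=o(1)$.

\emph{Step 3: scales below $R\ep_n$.} By Step 2 and the second formula in \eqref{eq:m2}, $(1-S')E=(1-S')\Pi+o(1)$. So by \eqref{eq:m1}, Lemma \ref{lem:Allard} applies to $(1-S')E$, which therefore tends to zero locally in measure. Next apply $S'(1-S'')$ to $E+o(1)$. The operator $1-S''$ is $R\ep_n\pa_0$ composed with an operator bounded on $L^1$, and $R\ep_n\pa_iS'$ is bounded on $L^1$ for $i=1,2$. The first equation in \eqref{eq:m1} then gives $S'(1-S'')E=o(1)$.

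Thus $E-S_RE\to0$ locally in measure for each $R$. With \eqref{eq:SR}, $E\to E_*$ locally in measure. Since $E\ge0$ and $E\to E_*$ weakly, the convergence holds in $L^1_{loc}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}
For $R\geq1$ let $\cS_{k,R}=\{|\si+\eta-k|\le R,\ |\eta|\le R\sqrt k\}$, equipped with the measure $h\,d\si d\eta d\theta$. Its total mass is bounded as $k\to\infty$. By Proposition \ref{prop:conv} and \eqref{eq:fd},
\[
\lim_{k\to\infty}\int_{\cS_{k,R}}h\big(|\bar z-z_\infty|+\fd\big)=0 .
\]
So $\bar z$ is uniformly integrable on these sets, and $\fd\to0$ in measure. By Proposition \ref{prop:osc}, $\osc\to0$ in measure. Since $\osc\les\bar z$, it tends to zero in $L^1$. By Fubini's theorem,
\[
\int_{\cS_{k,R}}h|z-z_\infty|\les\int_{\cS_{k,R+2}}h\Big(\osc+|\bar z-z_\infty|+\int_{[-\frac12,\frac12]^3}|z_\infty^s-z_\infty|ds\Big).
\]
The last term also tends to zero, because $\ell\to0$ and translations are continuous in $L^1(\mathbb S^1)$. Using \eqref{eq:small}, \eqref{eq:rho} and Proposition \ref{prop:main} for $Y$, $Z$ and $\rho$, we obtain
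\begin{equation}\label{eq:final}
\lim_{k\to\infty}\int_{\cS_{k,R}}h\left(\Big|\frac{E}{h^{1+\ka}}-(z_\infty-1)\Big|+\frac{Y+Z+\rho}{h^{1+\ka}}\right)=0 .
\end{equation}

It remains to return to the original variables. With $k=\log\la(T)$, the region $\{T\le t\le2T,\ |\xi|\le R\}$ lies in $\cS_{k,R'}$ for some $R'$. On it $T^{-1}dt\,d\xi\approx_Rh\,d\si d\eta$. The vector field $n$ equals $(r\ell)^{-1}\pa_\si$, and $D\psi=r^{\frac12}D\phi+\frac12\psi\,d\log r$. Therefore
\begin{align*}
r^3\ell^2e^{-\beta\si}\Big(\tfrac12|D_n\phi|^2+\tfrac1{p+1}|\phi|^{p+1}\Big)&=E+O\big(Y+Z+\sqrt{\rho E}+\rho\big),\\
r^3\ell^2e^{-\beta\si}|D^\perp\phi|^2&\les Y+Z+\rho .
\end{align*}
On this region \eqref{eq:h2} and \eqref{eq:xi} show that, up to factors tending uniformly to one,
\[
r^3\ell^2e^{-\beta\si}=4t^{\frac{p+1}2}(u\tau)^{\frac{p+1}{p+3}},\qquad
h^{1+\ka}=\Big(\frac{e^{-\xi^2}}{\pi(p-1)\log\la(t)}\Big)^{\frac{p+1}{p+3}},\qquad 2u\tau=(t-r)\la(t).
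\]
Hence $r^3\ell^2e^{-\beta\si}\Phi^{p+1}h^{-1-\ka}$ converges uniformly to a constant $c_p>0$. The limit in Theorem \ref{thm:profile} now follows from \eqref{eq:final}, with
\[
a^{p+1}=(p+1)c_p^{-1}(z_\infty-1).
\]

Finally, apply \eqref{eq:flux:S} with $\cS'=\cS\cap\{|\xi|\le R\}$. Let $T\to\infty$ using \eqref{eq:final}, and then let $R\to\infty$ using Theorem \ref{thm:flux}. This gives
\[
|Q|\le C_p\int_{\mathbb S^1}(z_\infty-1)^{\frac1{1+\ka}}d\theta .
\]
Since $\frac{p+1}{1+\ka}=\frac{p+3}2$, the proof of Theorem \ref{thm:profile} is complete. \qed

\begin{thebibliography}{99}
\bibitem{Al} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986).
\bibitem{CG} R. Carles and I. Gallagher, Universal dynamics for the defocusing logarithmic Schr\"odinger equation, Duke Math. J. 167 (2018).
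\bibitem{CC} D. Chae and K. Choe, Global existence in the Cauchy problem of the relativistic Chern-Simons-Higgs theory, Nonlinearity 15 (2002).
\bibitem{CO} M. Chae and S.-J. Oh, Small data global existence and decay for relativistic Chern-Simons equations, Ann. Henri Poincar\'e 18 (2017).
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979).
\bibitem{DR} M. Dafermos and I. Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, XVIth International Congress on Mathematical Physics, World Scientific, 2010.
\bibitem{DPR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
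\bibitem{GV} J. Ginibre and G. Velo, Conformal invariance and time decay for nonlinear wave equations I, II, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 47 (1987).
\bibitem{GP} R. Glassey and H. Pecher, Time decay for nonlinear wave equations in two space dimensions, Manuscripta Math. 38 (1982).
\bibitem{HKP} J. Hong, Y. Kim and P. Y. Pac, Multivortex solutions of the abelian Chern-Simons-Higgs theory, Phys. Rev. Lett. 64 (1990).
\bibitem{JW} R. Jackiw and E. J. Weinberg, Self-dual Chern-Simons vortices, Phys. Rev. Lett. 64 (1990).
\bibitem{Kh} I. M. Khalatnikov, Some questions of relativistic hydrodynamics, Zh. Eksp. Teor. Fiz. 27 (1954).
\bibitem{La} L. D. Landau, On the multiparticle production in high-energy collisions, Izv. Akad. Nauk SSSR Ser. Fiz. 17 (1953).
\bibitem{LT} H. Lindblad and T. Tao, Asymptotic decay for a one-dimensional nonlinear wave equation, Anal. PDE 5 (2012).
\bibitem{ST} S. Selberg and A. Tesfahun, Global well-posedness of the Chern-Simons-Higgs equations with finite energy, Discrete Contin. Dyn. Syst. 33 (2013).
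\bibitem{Tu} M. S. Turner, Coherent scalar-field oscillations in an expanding universe, Phys. Rev. D 28 (1983).
\bibitem{WY1} D. Wei and S. Yang, Asymptotic decay for defocusing semilinear wave equations in $\R^{1+1}$, arXiv:2003.12264.
\bibitem{WY2} D. Wei and S. Yang, On the global behaviors for defocusing semilinear wave equations in $\R^{1+2}$, arXiv:2003.02399.
\bibitem{WY} D. Wei and S. Yang, Asymptotic decay for the Chern-Simons-Higgs equations, arXiv preprint, January 2024.
\end{thebibliography}

\end{document}
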